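# A Production-Independent Guarantee for Probing Gauge-Mediated Supersymmetry Breaking via Delayed Neutralino Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reach of delayed-photon signals for a neutralino decaying to photon plus gravitino has so far been obtained by simulating one model at a time. We derive a lower bound on the signal that holds for every production mechanism, cascade and lifetime. It rests on an exact formula for the proper time lost to a cut that combines pointing and timing, and on the best boost-independent bound for this loss. The number of events and the mean neutralino energy then fix a range of lifetimes in which a signal is guaranteed. The upper end of this range grows linearly with the number of events, with a coefficient that is optimal for fast neutralinos. The prompt-two-photon reach can grow at most as the square root. For an idealized detector at a 100 TeV collider, under stated assumptions on rates and backgrounds, all $\sqrt F$ up to about $10^5$ TeV are covered for gluino masses of 4–10 TeV, whatever the cascade.

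## 1 Introduction

In models of gauge-mediated supersymmetry breaking (GMSB) the gravitino is the lightest superpartner, and the next lightest is often a bino-like neutralino. If R-parity is conserved, each supersymmetric event contains two neutralinos, and each can decay to a photon and a gravitino. Let $m$ be the neutralino mass, $\tau$ its lifetime and $B$ the branching ratio of this decay. For a pure bino, $B\ge\cos^2\theta_W\simeq0.77$, and the supersymmetry-breaking scale $\sqrt F$ enters through [1]

$$
\frac{c\tau}{B}\simeq130\ \mu{\rm m}\left(\frac{100\ {\rm GeV}}{m}\right)^5\left(\frac{\sqrt F}{100\ {\rm TeV}}\right)^4 . \tag{1}
$$

In the minimal model one further scale, $\Lambda$, fixes the spectrum. One has $m\simeq1.35\times10^{-3}\Lambda$, and the gluino is about six times heavier.

Chen and Gunion [1] simulated this model for the D0 detector. They studied photons with a large impact parameter, decays in the outer hadronic calorimeter, and photons crossing an array on the roof. With 30 fb$^{-1}$ and no background, these signals covered almost all of $\sqrt F\lesssim3000$ TeV, $\Lambda\lesssim120$ TeV. The authors expected, but did not show, that delayed decays would also extend the reach in $\sqrt F$ in more general models.

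Searches have since used photon timing at CDF [2], pointing and timing at ATLAS [3], and timing at CMS [4]. In a minimal GMSB benchmark, CMS excludes masses up to 320, 525, 360 and 215 GeV at $c\tau=0.1$, 1, 10 and 100 m. By Eq. (1), the last three points correspond to $\sqrt F\simeq(8\text{–}9)\times10^3$ TeV. A projection for the upgraded CMS detector explores $\Lambda\le500$ TeV and $c\tau\le3$ m [5]. Other decay modes are studied in Refs. [6,7]; the latter projects a reach of $c\tau\sim10^5$ m for a 200 GeV higgsino decaying to a Higgs boson. Ref. [8] is a recent review. Meanwhile, the Higgs boson mass has pushed the simplest models to multi-TeV superpartner masses [9].

Each of these reaches comes from simulating a chosen production process, and the choice matters. At a given proper decay time, a slow neutralino gives a small impact parameter and a fast one gives a small delay. Nor does an efficiency found for one cascade transfer to another.

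Here we remove this dependence, within a detector model specified below. There are three results.

- A cut that combines pointing and timing costs no more than a fixed cut on proper time, whatever the boost. We find the best constant.
- This gives a closed-form lower bound on the delayed-photon rate at all lifetimes. It needs only the number of events and an upper bound on the mean neutralino energy.
- Two-photon signals obey a ceiling that is independent of production. Together with the lower bound, this proves a quantitative form of the expectation of Ref. [1].

To our knowledge no such guarantee has been given before. Section 2 defines the signals, derives the bounds and applies them to a 100 TeV collider. Section 3 contains our conclusions and the limitations of the analysis.

## 2 Collider phenomenology

Several ingredients of our analysis are known. The two displacement variables that we use appear in the reconstruction method of Kawagoe, Kobayashi, Nojiri and Ochi [10]. That an impact parameter becomes insensitive to the boost of a relativistic parent is familiar from heavy-flavor lifetime measurements. Toback and Wagner [11] studied how far a timing search can be made model independent, using simulation. It is also well known that, for a fixed spectrum, one-decay and two-decay rates fall as $1/\tau$ and $1/\tau^2$ [7,12]. What we add is the exact cost of the combined cut and bounds that are uniform over all spectra.

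We set $c=1$ and make the following definitions and assumptions.

- **Production.** There are $N$ events, each with two neutralinos leaving the primary vertex, which we take as the origin. Their momenta have an arbitrary joint distribution. We assume only that the mean Lorentz factor $\gamma$, taken over all neutralinos, is at most $\bar\gamma$.

- **Decay.** The proper decay times $t$ are independent, with density $e^{-t/\tau}/\tau$. Each photon is isotropic in its parent's rest frame. At leading order this holds for any spin state of a Majorana neutralino once the final helicities are summed [13], so the two decay directions are independent.

- **Displacement.** If a photon with direction $\hat k$ reaches the calorimeter at position $\vec X$ and time $X^0$, we define

$$
\vec b=\vec X-(\hat k\cdot\vec X)\,\hat k,\qquad \Delta=X^0-\hat k\cdot\vec X . \tag{2}
$$

  Both quantities are constant along the photon's path, and both vanish for a prompt photon.

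- **Tag.** For chosen thresholds $b_0$ and $\Delta_0$, the detector measures the three-component vector $D=(\vec b/b_0,\ \Delta/\Delta_0)+\xi$. A photon is *tagged* if $|D|\ge1$. The error $\xi$ is symmetric under $\xi\to-\xi$ and independent between photons. Its distribution may have arbitrary tails and may depend on the neutralino and photon momenta, but not on $t$. We relax these conditions at the end of the section.

- **Detector.** The calorimeter encloses a sphere of radius $R$ and records arrival delays up to $2R$. Every decay with $\gamma t<R$ is then usable, since it lies inside the sphere and has $X^0-|\vec X|\le\Delta<2R$.

- **Efficiency.** For each momentum and each such decay time, at most a fraction $\delta<1$ of decay directions fail the acceptance cuts. A photon that passes is triggered on and identified with probability at least $\epsilon$, whatever its displacement and the rest of the event.

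A transverse-energy cut $E_T>E_0$ contributes at most $2E_0/m$ to $\delta$. To see this, take the photon momentum component $k_y$ perpendicular to both the beam and the neutralino. It is unchanged by the boost, so it is uniform on $[-m/2,m/2]$, and $E_T\ge|k_y|$. Gaps in the coverage must also be included in $\delta$.

We consider three signals.

- The **delayed-photon signal** counts tagged photons. Counting events instead changes the rate by at most a factor of two, and negligibly at long lifetimes.
- The **prompt-two-photon signal** requires two untagged photons.
- The **inclusive-two-photon signal** requires two photons, tagged or not.

A signal is called viable if its expected count is at least $n_0$. For negligible background we take $n_0=5$, as in Ref. [1]. We now derive the results in turn.

**• The proper time lost to the tag.**

Fix a neutralino of speed $\beta$. Let $z$ be the cosine of the rest-frame angle between the photon and the flight direction. The laboratory angle $\psi$ obeys

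$$
\cos\psi=\frac{z+\beta}{1+\beta z},\qquad \sin\psi=\frac{\sqrt{1-z^2}}{\gamma(1+\beta z)} .
$$

Evaluating Eq. (2) at the decay point gives

$$
|\vec b|=\gamma\beta t\sin\psi=\frac{t\,\beta\sqrt{1-z^2}}{1+\beta z},\qquad 
\Delta=\gamma t(1-\beta\cos\psi)=\frac{t}{\gamma(1+\beta z)} . \tag{3}
$$

Thus $D=tV+\xi$, where $V$ is independent of $t$ and

$$
\frac1{|V|}=\frac{\gamma(1+\beta z)}{\sqrt{\gamma^2\beta^2(1-z^2)/b_0^2+1/\Delta_0^2}} . \tag{4}
$$

Let $w(t)$ be the probability that $|tV+\xi|<1$, averaged over the decay direction and the error. For fixed $V$ and $\xi$, the real values of $t$ satisfying this inequality form an interval of length at most $2/|V|$. The reflection $(t,\xi)\to(-t,-\xi)$ preserves the inequality, so on average half of that length lies at $t>0$. Therefore

$$
\int_0^\infty w(t)\,dt\le t_d\equiv\left\langle\frac1{|V|}\right\rangle , \tag{5}
$$

with equality for $\xi=0$. We call $t_d$ the *dead time* of the tag. Equation (5) shows that symmetric measurement errors never increase the loss.

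The variable $z$ is uniform on $[-1,1]$, so the odd term in Eq. (4) drops out of the average. The rest is an arcsine integral:

$$
t_d=\int_0^1\frac{\gamma\,dz}{\sqrt{\gamma^2\beta^2(1-z^2)/b_0^2+1/\Delta_0^2}}
=\frac{b_0}{\beta}\arctan\frac{\gamma\beta\Delta_0}{b_0} . \tag{6}
$$

We claim that

$$
\sup_\beta\,t_d=t_0\equiv\max\left(\Delta_0,\ \frac{\pi b_0}{2}\right). \tag{7}
$$

The two entries are the limits of Eq. (6) as $\beta\to0$ and $\beta\to1$, so only $t_d\le t_0$ needs proof. Put $y=\arctan(\gamma\beta\Delta_0/b_0)\in(0,\pi/2)$. Using $\beta^{-2}=1+(\gamma\beta)^{-2}$,

$$
t_d^2=b_0^2y^2+\Delta_0^2y^2\cot^2y\le t_0^2\,y^2\left(\frac4{\pi^2}+\cot^2y\right).
$$

The function $\sin^{-2}y-y^{-2}=\sum_{j\ne0}(y-j\pi)^{-2}$ is even and convex on $(-\pi,\pi)$, and hence increasing on $(0,\pi/2]$. It is therefore at most its endpoint value, $1-4/\pi^2$. This is the same as $4/\pi^2+\cot^2y\le y^{-2}$, which proves Eq. (7).

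**• The delayed-photon signal.**

Define

$$
t_1=\frac{t_0}{1-\delta},\qquad \ell=\frac R{\bar\gamma}-t_1 ,
$$

and suppose $\ell>0$. Our main result is that, for every production mechanism and every lifetime, the expected number of tagged photons satisfies

$$
\boxed{\ N_{\rm tag}\ \ge\ 2N\epsilon B(1-\delta)\,e^{-t_1/\tau}\,\frac{\ell}{\ell+\max(\tau,t_1)}\ } \tag{8}
$$

To prove this, first fix the neutralino momentum and put $S=R/\gamma$. For $t<S$, the photon passes both the cuts and the tag with probability at least

$$
\big(1-\delta-w(t)\big)_+=(1-\delta)\big(1-v(t)\big),\qquad v=\min\left(1,\frac w{1-\delta}\right),
$$

where $x_+=\max(x,0)$. No independence between the cuts and the tag is needed. By Eqs. (5) and (7), $\int_0^\infty v\,dt\le t_1$.

The density $f(t)=e^{-t/\tau}/\tau$ is decreasing, so the loss is largest when $v$ is concentrated at the earliest times. This is the bathtub principle [14]. Explicitly, for $S>t_1$,

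$$
\int_0^Sfv\,dt-\int_0^{t_1}f\,dt=\int_0^{t_1}f\,(v-1)\,dt+\int_{t_1}^Sfv\,dt\le f(t_1)\left(\int_0^Sv\,dt-t_1\right)\le0 .
$$

The probability $a$ that this neutralino gives a recorded, tagged photon thus obeys

$$
a\ge\epsilon B(1-\delta)\left(e^{-t_1/\tau}-e^{-S/\tau}\right)_+ . \tag{9}
$$

The tag therefore does no more harm than a cut $t>t_1$ on the unobserved proper time.

Next we average over momenta. For $x\ge0$,

$$
1-e^{-x/\tau}\ge\frac x{x+\tau}\ge\frac x{x+\max(\tau,t_1)} .
$$

Taking $x=(S-t_1)_+$ in Eq. (9) gives $a\ge\epsilon B(1-\delta)e^{-t_1/\tau}h(\gamma)$, with

$$
h(\gamma)=\frac{(R-t_1\gamma)_+}{R+\theta\gamma},\qquad \theta=(\tau-t_1)_+ .
$$

Before its positive part is taken, $h$ has second derivative $2R\theta(t_1+\theta)/(R+\theta\gamma)^3\ge0$. So $h$ is convex, and it is also non-increasing. Jensen's inequality gives

$$
\langle h(\gamma)\rangle\ge h(\bar\gamma)=\frac{\ell}{\ell+\max(\tau,t_1)} .
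$$

Summing over the $2N$ neutralinos proves Eq. (8).

**• The guaranteed range of lifetimes.**

Let $K=2N\epsilon B(1-\delta)/n_0$ and

$$
\tau_-=\frac{t_1}{\ln\left[K\ell/(\ell+t_1)\right]},\qquad \tau_+=K\ell-e\,(\ell+t_1). \tag{10}
$$

If $\tau_+\ge t_1$, the delayed-photon signal is viable for every $\tau$ between $\tau_-$ and $\tau_+$.

Indeed, $\tau_+>0$ makes the logarithm exceed one, so $\tau_-<t_1$. For $\tau_-\le\tau\le t_1$ the claim follows directly from Eq. (8). For $t_1\le\tau\le\tau_+$, we use $e^x\le1+(e-1)x$ on $[0,1]$ to obtain

$$
e^{t_1/\tau}(\ell+\tau)\le\tau+e\,(\ell+t_1)\le K\ell .
$$

Equation (8) then gives $N_{\rm tag}\ge n_0$.

**• Optimality at long lifetimes.**

Take a spherical calorimeter with $\epsilon=1$, $\delta=0$ and $\xi=0$, and give all neutralinos the same $\gamma$. As $\tau\to\infty$, the right side of Eq. (8) becomes $2NB(R/\gamma-t_0)/\tau$. The expected number of photons emitted inside the sphere is at most $2NBR/(\gamma\beta\tau)$. No selection of such photons can therefore improve the first term by more than $1/\beta$.

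For the second term, let $\gamma\to\infty$ at fixed $S=R/\gamma$. Then $1/|V|\to b_0\sqrt{(1+z)/(1-z)}$, and a photon emitted at proper time $t$ is tagged with probability $t^2/(t^2+b_0^2)$. The exact long-lifetime rate is

$$
\frac{\tau N_{\rm tag}}{2NB}\to S-b_0\arctan\frac S{b_0}=S-\frac{\pi b_0}2+O\!\left(\frac{b_0^2}S\right). \tag{11}
$$

When $\Delta_0\le\pi b_0/2$, both terms of $\ell$ are thus the best possible for this tag.

**• The two-photon signals.**

Since $f\le1/\tau$, Eqs. (5) and (7) show that a neutralino gives an untagged photon with probability at most $Bt_0/\tau$. At fixed momenta the two decays are independent. The prompt-two-photon count is therefore at most $N(Bt_0/\tau)^2$, and this signal can be viable only if

$$
\tau\le Bt_0\sqrt{N/n_0}. \tag{12}
$$

This ceiling needs no information about production. The inclusive-two-photon signal, which corresponds to the two-photon signal of Ref. [1], obeys the same ceiling with $t_0$ replaced by the latest recorded arrival time. That time is an upper bound on $t$.

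For large $N$, the ratio of $\tau_+$ to the ceiling in Eq. (12) is

$$
2\epsilon(1-\delta)\,\frac\ell{t_0}\sqrt{\frac N{n_0}} . \tag{13}
$$

In every model with $\bar\gamma<R/t_1$, delayed photons therefore outreach both two-photon signals once $N$ is large enough. By Eq. (1), the gain in $\sqrt F$ grows at least as $N^{1/8}$.

At short lifetimes the inclusive signal takes over. A neutralino survives beyond laboratory time $R$ with probability $e^{-R/(\gamma\tau)}\le\gamma\tau/R$. Applying this to both neutralinos gives

$$
N_{2\gamma}\ge N\big[\epsilon B(1-\delta)\big]^2\left(1-\frac{2\bar\gamma\tau}R\right). \tag{14}
$$

If the right side is at least $n_0$ at $\tau=\tau_-$, then every lifetime up to $\tau_+$ is covered, with no gap.

**• Arbitrary cascades.**

Suppose the neutralino comes from a prompt cascade started by a sparticle of mass $M$ and four-momentum $P$. If $p$ is the neutralino four-momentum, the other decay products have $(P-p)^2\ge0$. In the parent's rest frame the neutralino energy therefore satisfies $E^*\le(M^2+m^2)/(2M)$.

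The laboratory energy is $(E_P/M)(E^*+\vec\beta_P\cdot\vec p^{\,*})$. The second term averages to zero if the parent has no longitudinal polarization, as for squarks or for gluinos produced by parity-conserving interactions. For any number of steps and any intermediate masses, we may then take

$$
\bar\gamma=\frac12\left(\frac Mm+\frac mM\right)\frac{\langle E_P\rangle}M . \tag{15}
$$

For polarized parents, energy conservation still allows $\bar\gamma=\langle E_P\rangle/m$.

**• Application to a 100 TeV collider.**

We consider gluino pairs with $m=M/6$, as in the minimal model, and 30 ab$^{-1}$ of data. The following inputs are assumptions.

1. The calorimeter is hermetic, with $R=1.85$ m. This is about the size considered in Ref. [15].
2. The thresholds are $b_0=4.5$ cm and $\Delta_0=7.5$ cm (250 ps). For Gaussian resolutions of 7.5 mm and 42 ps, the tag is a $6\sigma$ cut and accepts a fraction $7.5\times10^{-8}$ of prompt photons.
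3. We require $E_T>m/8$, so that $\delta=1/4$, and take $\epsilon=1/2$ and $B=0.77$.
4. The mean gluino energy is at most $3M$. We regard this as generous, because heavy pairs are produced mostly near threshold.
5. The cross sections are those in Table 1. They are round figures meant to represent the size of the gluino-pair rates of Ref. [16], and we have not recomputed them. The reach in $\sqrt F$ depends on them essentially as the fourth root.

These inputs give $\bar\gamma=9.25$, $t_0=7.5$ cm, $t_1=\ell=10$ cm and $K=0.5775\,N/n_0$. Table 1 then follows from Eqs. (1), (10) and (12).

| $M$ (TeV) | $\Lambda$ (TeV) | $\sigma$ (fb) | $\tau_-$ (cm) | $\tau_+$ (m) | Delayed reach, $n_0=5$ | Delayed reach, $n_0=500$ | Prompt ceiling |
|---|---|---|---|---|---|---|---|
| 4 | 490 | 100 | 0.9 | 34600 | 146 | 46 | 28 |
| 6 | 740 | 10 | 1.1 | 3460 | 136 | 42 | 35 |
| 8 | 990 | 1 | 1.4 | 345 | 109 | 33 | 38 |
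| 10 | 1230 | 0.1 | 2.0 | 34 | 81 | none | 37 |

*Table 1: The last three columns give $\sqrt F$ in units of $10^3$ TeV. The delayed-photon entries are lower bounds on the reach, and the last column is an upper bound. We use $n_0=5$ except where indicated. The choice $n_0=500$ corresponds to a $5\sigma$ statistical excess over $10^4$ background events.*

We draw three conclusions from the table.

- For $n_0=5$, Eq. (14) gives more than 200 events at $\tau_-$ in every row. All smaller values of $\sqrt F$ are therefore covered as well.
- The delayed-photon reach holds for any cascade and for any bino mass between $M/6$ and $M$, provided the assumed efficiency is maintained. Raising $m$ lowers $\bar\gamma$ and raises the value of $\sqrt F$ at a given lifetime.
- In the last row, assumption 4 can be replaced by the kinematic limit $\langle E_P\rangle\le50$ TeV. This gives $\ell=2$ cm and a reach above $5\times10^4$ TeV.

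It remains to see which detector features the guarantee needs.

- **Timing alone.** Letting $b_0\to\infty$ in Eq. (6) gives $t_d=\gamma\Delta_0$, which is unbounded. The usual arrival delay never exceeds $\Delta$, so it does no better. The dead time reaches $R/\gamma$ at $\gamma=\sqrt{R/\Delta_0}\simeq5$ for the numbers above. With pointing added, this cannot happen below $\gamma=R/t_0\simeq25$.

- **Pointing alone.** Letting $\Delta_0\to\infty$ gives $t_d=\pi b_0/(2\beta)$, which is unbounded for slow neutralinos. Both measurements are needed for a boost-independent dead time.

- **Timing with transverse pointing only.** Let $u_T=p_T/m$ for the neutralino. The transverse impact parameter used in Ref. [1] satisfies $|b_T|\ge t\,u_T|\hat k_y|$. Here $\hat k_y=\hat k_y^*/[\gamma(1+\beta z)]$, and the rest-frame component $\hat k_y^*$ is uniform on $[-1,1]$. Repeating the steps leading to Eq. (6), the term odd in $z$ again drops out, and

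$$
t_d\le\frac{\gamma b_0}{u_T}\,{\rm arsinh}\frac{u_T\Delta_0}{b_0}. \tag{16}
$$

  For central neutralinos this bound grows only logarithmically with the boost.

- **General measurement errors.** Suppose $\xi$ is asymmetric or depends on $t$, but $|\xi|>\kappa$ occurs with probability at most $\delta'$ for every decay. Any photon with $t|V|\ge1+\kappa$ and $|\xi|\le\kappa$ is tagged. Equations (8)–(10) therefore hold with $t_0\to(1+\kappa)t_0$ and $\delta\to\delta+\delta'$.

## 3 Discussion and Conclusions

We have turned the model-specific finding of Ref. [1] into a bound that applies to any production mechanism. The key fact is that a combined pointing and timing cut has a dead time of at most $\max(\Delta_0,\pi b_0/2)$, for every boost and every symmetric resolution function of the type considered. The signals then divide the parameter space as follows.

- Two-photon signals cover short lifetimes, but their reach in $\tau$ cannot grow faster than $\sqrt N$.
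- Delayed photons cover the whole interval of Eq. (10), whose upper end grows as $N$. For fast neutralinos, its leading coefficient cannot be improved using decays in the same volume.
- Under the assumptions of Table 1, the two together cover every $\sqrt F$ up to $(0.8\text{–}1.4)\times10^5$ TeV for $\Lambda\simeq500\text{–}1200$ TeV. This is about ten times the value of $\sqrt F$ reached by the CMS search, at larger masses.

The bound can also be used in reverse. An experiment that establishes $\epsilon$, $\delta$ and its resolution can use Eq. (8) to turn a null result into a limit on every model with a given $\bar\gamma$, without simulating any cascade.

The derivation extends beyond photons in the electromagnetic calorimeter. If outer detectors record decays throughout a larger radius with the same minimum efficiency, one simply increases $R$. Also, the photon energy never enters Eqs. (3)–(7). These equations hold for any massless decay product that is isotropic in the parent's rest frame, including one from a many-body R-parity-violating decay. If its angular density is at most $C$ times the isotropic one, the lower bound holds with $t_0\to Ct_0$ and the appropriate $\delta$.

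The limitations are as follows. The bounds are proved within the detector model of Sec. 2, and they guarantee nothing when $\bar\gamma\ge R/t_1$. Table 1 is a conditional projection, not an exclusion from data. Its numerical gain over existing searches comes mainly from the larger collider; the new element is that the coverage follows from a lower bound valid for all cascades. As in Ref. [1], we have not calculated the backgrounds. Pile-up, beam halo, cosmic rays and non-Gaussian tails will set the actual thresholds and $n_0$, and must be determined by the experiments.
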